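\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\def\Bot{{{\bot}\mskip-11mu{\bot}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Val}[1]{\llbracket #1\rrbracket}
\newcommand{\Inte}[1]{\|#1\|}
\newcommand{\com}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\setp}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\MAL}{\textsc{MAL}}
\newcommand{\HOMAL}{\textsc{MAL}$\omega$}
\newcommand{\subtitle}[1]{\medskip\noindent\textbf{#1\quad\textemdash\quad}}

\newcounter{counter}
\newdefinition{defn}[counter]{Definition}
\newdefinition{rmk}[counter]{Remark}
\newtheorem{lem}[counter]{Lemma}
\newtheorem{prop}[counter]{Property}
\newtheorem{thm}[counter]{Theorem}
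\newproof{proof}{Proof}

\begin{document}

\title{A short proof of the forcing decomposition\\ of quantitative realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunel's connection theorem says that a term realizes a formula with resource
bound $p$ exactly when, in a machine with a counter, it realizes the statement
that $p$ forces the formula. Together with his adequacy theorem, it makes the
composite of forcing and realizability a model of Multiplicative Affine Logic.
We give a short, self-contained proof of both theorems. Adequacy is reduced to
one reduction rule on weighted terms, which is also the rule of the machine.
The connection is reduced to one identity, which says that the forcing
orthogonal is the quantitative orthogonal in curried form.
\end{abstract}

\maketitle

\section{Introduction}

In Krivine's classical realizability \cite{Krivine05}, a program satisfies a
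specification when it passes a set of tests, and a \emph{pole} decides which
interactions count as successful. Two extensions of realizability attach an
extra datum to each program.

\subtitle{Forcing}In the first, the datum is a forcing condition. Krivine
\cite{Krivine11} showed that forcing inside a realizability model gives another
realizability model, whose realizers are pairs of a term and a condition.
Miquel \cite{Miquel11} described an abstract machine that runs the resulting
programs.

\subtitle{Resource bounds}In the second, due to Dal Lago and Hofmann
\cite{DLH11}, the datum is an element of a monoid and bounds the running time.
Brunel \cite{Brunel12} carried this idea over to the classical realizability of
Munch-Maccagnoni's focalising calculus \cite{Munch09}. He proved an
\textbf{adequacy theorem} for a higher-order affine logic, \HOMAL.

\subtitle{The connection theorem}The central result of \cite{Brunel12} relates
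the two extensions. It involves a forcing translation $p\Vdash_f A$ of the
propositional fragment \MAL, and a \emph{countdown machine}. Every pole of that
machine, with realizability relation $\Vdash^\bullet$, induces a quantitative
model of \MAL\ whose relation $\Vdash^\circ$ satisfies
\[
 t\Vdash^\bullet (p\Vdash_f A)\quad\Longleftrightarrow\quad (t,p)\Vdash^\circ A .
\]
This is Theorem~\ref{thm:connection} below. The claim that one obtains a
\emph{model} rests on adequacy, so we prove that as well, for all of \HOMAL\
and an arbitrary commutative monoid (Theorem~\ref{thm:adequacy}).

\subtitle{A shorter proof}We still argue by induction on formulas and by
inspection of typing rules. Three observations remove most of the work.
\begin{enumerate}
\item The term constructors act on pairs (term, weight), and these pairs reduce
by a single rule. This accounts at once for the table of weights of the typing
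rules, the $\beta$- and $\mu$-saturation of poles, and the transitions of the
machine. The twelve cases of the original adequacy proof become five, and none
of them computes with weights.
\item A negative formula can be represented by its set of tests. Negation then
acts trivially on denotations, and no orthogonal at higher kinds is needed.
\item For both polarities, $p\Vdash_f A$ is the forcing orthogonal of the
translation of $A^\bot$. We compute the forcing orthogonal once. In
\cite{Brunel12} it is unfolded for each negative connective, and the theorem
then needs a separate argument for each polarity and two auxiliary properties
of forcing orthogonals.
\end{enumerate}

\subtitle{Earlier work}The statements, the translation and the machine are
Brunel's. Lifting syntactic operations to pairs, and reading a set of pairs as a
predicate with one more argument, are ideas of Krivine \cite{Krivine11}.
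Orthogonality in a monoid comes from Girard's phase semantics \cite{Girard87}.
The reasoning in our adequacy proof is that of \cite{Munch09,Brunel12}, and
treating all binders through patterns follows Zeilberger \cite{Zeil08} and
Curien and Munch-Maccagnoni \cite{CM10}. Later quantitative models, such as
\cite{BM12,Atkey24}, concern other type systems. Brunel's thesis
\cite{Brunel14} develops the link with forcing further. We have not consulted
it, and our comparisons are with the arXiv version of \cite{Brunel12}.

\subtitle{Outline}Section~\ref{sec:calculus} recalls the calculus.
Section~\ref{sec:real} builds the model and proves adequacy.
Section~\ref{sec:forcing} proves the connection theorem and derives the
decomposition of quantitative reducibility candidates. A few definitions of
\cite{Brunel12} need a correction for its statements to hold, and
Subsection~\ref{sub:remarks} lists them. No result of that paper is assumed.

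\section{The calculus}\label{sec:calculus}

\subsection{Terms and reduction}

Variables are positive ($x$) or negative ($\alpha$), and $\kappa$ stands for
either. The constants $k_+$ and $k_-$ range over arbitrary sets.
\[
\begin{array}{lrcl}
\textbf{positive values} & V_+ &::=& x\mid\{V\}\mid(V,V')\mid k_+\\
\textbf{negative terms} & t_- &::=& \alpha\mid\mu x.c\mid\mu\{\kappa\}.c\mid
   \mu(\kappa,\kappa').c\mid k_-\\
\textbf{values} & V &::=& V_+\mid t_-\\
\textbf{positive terms} & t_+ &::=& V_+\mid\mu\alpha.c\\
\textbf{commands} & c &::=& \com{t_+}{t_-}\\
\textbf{patterns} & \pi &::=& \kappa\mid\{\kappa\}\mid(\kappa,\kappa')
   \qquad(\kappa\neq\kappa')
\end{array}
\]
Commands are unordered: $\com{t}{u}=\com{u}{t}$. Every binder has the form
$\mu\pi.c$, and the four reduction rules of \cite{Brunel12} are the instances of
\[
 \com{\mu\pi.c}{\pi[\theta]}\ \to\ c[\theta],
\]
where $\theta$ sends each variable of $\pi$ to a value of the same polarity.
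This is a \emph{$\mu$-step} if $\pi$ is a variable and a \emph{$\beta$-step}
otherwise. Reduction is deterministic, because $\mu\alpha.c$ is not a value.

\subsection{Kinds and constructors}

\emph{Kinds} are the simple types over $\iota$ (integers), $o^+$ and $o^-$
(positive and negative formulas). The kind $\tau^\bot$ is $\tau$ with the sign
of its final codomain reversed, and $\iota^\bot=\iota$. \emph{Constructors}
$T,U$ are the simply typed $\lambda$-terms built from:
\begin{itemize}
\item variables $x:\tau$ and their duals $x^\bot:\tau^\bot$;
\item $0$, the successor $s$, the recursors $rec_\tau$ of G\"odel's system T,
and their duals $rec_\tau^\bot$, of the dual kind;
\item $A\otimes B,\ \dn A:o^+$ and $A\parr B,\ \up A:o^-$, for formulas $A,B$ of
any polarity;
\item $\exists x.A$ and $\forall x.A$, which have the polarity of $A$, for $x$
of any kind.
\end{itemize}
The letter $P$ denotes a positive formula and $N$ a negative one.
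\emph{Negation} $T\mapsto T^\bot$ exchanges variables and recursors with their
duals, fixes $0$ and $s$, commutes with $\lambda$, and satisfies
$(TU)^\bot=T^\bot U$. On connectives it is De Morgan duality for the pairs
$(\otimes,\parr)$, $(\dn,\up)$ and $(\exists,\forall)$. Substitution obeys
$x^\bot[U/x]=U^\bot$. \emph{Conversion} $\cong$ is the congruence generated by
$\beta\eta$, the two equations for $rec_\tau$, and their negations.

\subsection{Type system}

A context is a finite set of declarations $x:N$ and $\alpha:P$ on distinct
variables. In a judgment, the free variables of the subject are declared in the
context, and a term has the polarity of its type. Contexts separated by a comma
are disjoint. The rules of \HOMAL\ are as follows.
\[
\dfrac{}{\vdash\kappa:A\mid\kappa:A^\bot}\,(Ax)\qquad
\dfrac{\vdash t:A\mid\Gamma\qquad\vdash u:A^\bot\mid\Gamma'}
      {\com{t}{u}:(\vdash\Gamma,\Gamma')}\,(Cut)
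\]
\[
\dfrac{\vdash V:A\mid\Gamma\qquad\vdash W:B\mid\Gamma'}
      {\vdash(V,W):A\otimes B\mid\Gamma,\Gamma'}\,(\otimes)\qquad
\dfrac{\vdash V:A\mid\Gamma}{\vdash\{V\}:\dn A\mid\Gamma}\,(\dn)
\]
\[
\dfrac{c:(\vdash\Delta,\Gamma)}{\vdash\mu\pi.c:B\mid\Gamma}\,(\mu)\qquad
\dfrac{\vdash t:A[T/x]\mid\Gamma}{\vdash t:\exists x.A\mid\Gamma}\,(\exists)\qquad
\dfrac{\vdash V:A\mid\Gamma}{\vdash V:\forall x.A\mid\Gamma}\,(\forall)
\]
\[
\dfrac{c:(\vdash\kappa:A,\Gamma)\qquad A\cong B}{c:(\vdash\kappa:B,\Gamma)}\,(\cong)
\qquad
\dfrac{c:(\vdash\Gamma)}{c:(\vdash\kappa:A,\Gamma)}\,(W)
\]
In $(\forall)$, the variable $x$ is not free in $\Gamma$. In $(\mu)$, the triple
$(\pi;\Delta;B)$ is one of
\[
 (\kappa;\ \kappa:A;\ A),\qquad(\{\kappa\};\ \kappa:A;\ \up A),\qquad
 ((\kappa,\kappa');\ \kappa:A,\kappa':A';\ A\parr A').
\]
This scheme covers the rules $(\mu_+)$, $(\mu_-)$, $(\up)$ and $(\parr)$ of
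\cite{Brunel12}.

\section{Quantitative realizability}\label{sec:real}

\subsection{Weighted syntax}

Fix a commutative monoid $(\M,+,0)$ and an element $p_\beta\in\M$. The
\emph{cost} $e_\pi$ of a pattern is $0$ if $\pi$ is a variable, and $p_\beta$
otherwise.

\begin{defn}[Weighted calculus]
A \emph{weighted} term, value or command is a term, value or command paired with
an element of $\M$. We write these pairs in bold. Variables and patterns have
weight $0$. The constructors $\com{\cdot}{\cdot}$, $(\cdot,\cdot)$ and
$\{\cdot\}$ add the weights of their arguments, and
\[
 \mu\pi.(c,p)=(\mu\pi.c,\ p+e_\pi).
\]
A \emph{substitution} $\sigma$ sends finitely many variables $\kappa_i$ to closed
weighted values $(V_i,q_i)$ of the same polarity. It acts on weighted terms, and
likewise on weighted commands, by
\[
 (t,p)[\sigma]=\big(t[V_1/\kappa_1,\dots,V_n/\kappa_n],\ p+q_1+\dots+q_n\big).
\]
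Finally, $(c,p+e_\pi)\leadsto(c',p)$ whenever $c\to c'$ by a step with pattern
$\pi$.
\end{defn}

Two familiar laws hold for weighted terms. Let $\sigma$ and $\sigma'$ have
disjoint domains. If $\sigma$ closes the first component and $\sigma'$ the
second, then
\begin{equation}\label{eq:S}
 \com{\bt}{\bu}[\sigma,\sigma']=\com{\bt[\sigma]}{\bu[\sigma']},\qquad
 (\bV,\bW)[\sigma,\sigma']=(\bV[\sigma],\bW[\sigma']).
\end{equation}
If the domain of $\sigma'$ is the set of variables of $\pi$, then
\begin{equation}\label{eq:R}
 \com{(\mu\pi.\bc)[\sigma]}{\pi[\sigma']}\ \leadsto\ \bc[\sigma,\sigma'].
\end{equation}
Indeed, both laws hold for the underlying terms. The same weights are summed on
the two sides, apart from the $e_\pi$ consumed in \eqref{eq:R}.

\subsection{Poles and orthogonality}

\begin{defn}[Saturated pole]\label{def:pole}
A \emph{pole} is a set $\Bot$ of closed weighted commands. It is
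\emph{saturated} if
\begin{enumerate}
\item[(i)] $\bc\leadsto\bc'\in\Bot$ implies $\bc\in\Bot$;
\item[(ii)] $(c,p)\in\Bot$ implies $(c,p+q)\in\Bot$ for all $q\in\M$.
\end{enumerate}
\end{defn}

Fix a pole. Every set $X$ of closed weighted terms that we consider has a
polarity, even when it is empty. We let $X^\bot$ be the set of closed weighted
terms $\bt$ of the other polarity such that $\com{\bt}{\bu}\in\Bot$ for all
$\bu\in X$. As for any symmetric relation, this operation reverses inclusions,
turns unions into intersections, and satisfies $X\subseteq X^{\bot\bot}$ and
$X^{\bot\bot\bot}=X^\bot$. For sets of weighted values, put
\[
 X\otimes Y=\setp{(\bV,\bW)}{\bV\in X,\ \bW\in Y},\qquad
 \dn X=\setp{\{\bV\}}{\bV\in X}.
\]

\subsection{Interpretation of constructors}

A \emph{propositional domain} is a nonempty family $\D$ of sets of closed
weighted positive values, closed under nonempty unions and intersections. It
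must contain $X\otimes Y$ and $\dn X$ whenever each of $X,Y$ is a member of $\D$
or the orthogonal of one. The family of all such sets is an example. Fix $\D$,
and interpret kinds by
\[
 \Val{\iota}=\N,\qquad\Val{o^+}=\Val{o^-}=\D,\qquad
 \Val{\tau\to\tau'}=\Val{\tau'}^{\Val{\tau}}.
\]
A \emph{valuation} $\rho$ sends each variable $x:\tau$ into $\Val{\tau}$. We
define $\Val{T}_\rho$ by recursion on the size of $T$, omitting $\rho$ when it is
clear. Variables, abstraction, application, $0$, $s$ and $rec_\tau$ have their
standard meaning, and we set $\Val{x^\bot}=\Val{x}$ and
$\Val{rec_\tau^\bot}=\Val{rec_\tau}$. For formulas, write
\[
 \Inte{P}=\Val{P},\qquad\Inte{N}=\Val{N}^\bot,\qquad|A|=\Inte{A}^{\bot\bot}.
\]
Thus a positive formula denotes its values, and a negative one denotes its
tests. The remaining clauses come in dual pairs:
\begin{align*}
 \Val{A\otimes B}=\Val{A^\bot\parr B^\bot}&=\Inte{A}\otimes\Inte{B},\\
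 \Val{\dn A}=\Val{\up A^\bot}&=\dn\Inte{A},\\
 \Val{\exists x.P}_\rho=\Val{\forall x.P^\bot}_\rho
   &=\textstyle\bigcup_v\Val{P}_{\rho[x\leftarrow v]},\\
 \Val{\forall x.P}_\rho=\Val{\exists x.P^\bot}_\rho
   &=\textstyle\bigcap_v\Val{P}_{\rho[x\leftarrow v]}.
\end{align*}
We say that $(t,p)$ \emph{realizes} $A$, written $(t,p)\Vdash A$, if
$(t,p)\in|A|$.

\begin{prop}\label{prop:basic}
We have $\Val{T^\bot}=\Val{T}$ and
$\Val{T[U/x]}_\rho=\Val{T}_{\rho[x\leftarrow\Val{U}_\rho]}$. Convertible
constructors have the same denotation.
\end{prop}
\begin{proof}
The first equality is part of the definition for atoms and connectives, and it
passes through abstraction and application. Hence each clause depends only on
the kinds and denotations of the immediate subconstructors. The second equality
follows by induction on $T$, the first one settling the case $T=x^\bot$. This
validates $\beta$. The equations for $\eta$ and $rec_\tau$ hold in the standard
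interpretation, and so do their negations, by the first equality.\qed
\end{proof}

In particular $\Inte{P^\bot}=\Inte{P}^\bot$. With $X^{\bot\bot\bot}=X^\bot$, this
gives
\begin{equation}\label{eq:dual}
 |A|=\Inte{A^\bot}^\bot\ \text{ for every }A,\qquad
 |N|=\Inte{N}\ \text{ for negative }N.
\end{equation}

\subsection{Adequacy}

We now read the typing rules on weighted terms. The weight of a conclusion is
then a function of the weights of the premises. It is $0$ for $(Ax)$, their sum
for $(Cut)$ and $(\otimes)$, the weight of the premise plus $e_\pi$ for $(\mu)$,
and the weight of the premise otherwise. These are exactly the functions
$\mathbf{M}[R]$ of \cite{Brunel12}. The weight of a derivation is $k\,p_\beta$,
where $k$ counts the binders $\mu\{\kappa\}$ and $\mu(\kappa,\kappa')$ of its
subject.

\begin{defn}[Adequate judgment]\label{def:adequate}
Write $\sigma\Vdash_\rho\Gamma$ if $\sigma$ has the same variables as $\Gamma$
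and $\sigma(\kappa)\in\Inte{A^\bot}_\rho$ for each $\kappa:A$ in $\Gamma$. A
weighted judgment is \emph{adequate} if, for all $\rho$ and all
$\sigma\Vdash_\rho\Gamma$:
\begin{itemize}
\item in the case $\bc:(\vdash\Gamma)$, we have $\bc[\sigma]\in\Bot$;
\item in the case $\vdash\bt:A\mid\Gamma$, we have $\bt[\sigma]\in|A|_\rho$, and
moreover $\bt[\sigma]\in\Inte{A}_\rho$ if $\bt$ is a value.
\end{itemize}
\end{defn}

\begin{thm}[Adequacy]\label{thm:adequacy}
If the pole is saturated, every rule of \HOMAL\ takes adequate premises to an
adequate conclusion. Hence every derivable judgment is adequate at the weight of
its derivation.
\end{thm}
\begin{proof}
Fix $\rho$ and a substitution for the context of the conclusion. For the binary
rules, split it along $\Gamma,\Gamma'$ as $\sigma,\sigma'$.
\begin{itemize}
\item $(Ax)$, $(\otimes)$, $(\dn)$. After substitution the subject is
$\sigma(\kappa)$, or $(\bV[\sigma],\bW[\sigma'])$ by \eqref{eq:S}, or
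$\{\bV[\sigma]\}$. These lie in $\Inte{A}$, $\Inte{A}\otimes\Inte{B}$ and
$\dn\Inte{A}$ respectively.

\item $(Cut)$. By symmetry, let $A$ be positive. By \eqref{eq:dual}, the premises
give $\bt[\sigma]\in\Inte{A^\bot}^\bot$ and $\bu[\sigma']\in\Inte{A^\bot}$.
Conclude by \eqref{eq:S}.

\item $(\mu)$. For each of the three triples, the definition of the
interpretation reads
\[
 \Inte{B^\bot}=\setp{\pi[\sigma']}{\sigma'\Vdash_\rho\Delta}.
\]
For such a $\sigma'$, the premise gives $\bc[\sigma,\sigma']\in\Bot$. By
\eqref{eq:R} and (i), we get $(\mu\pi.\bc)[\sigma]\in\Inte{B^\bot}^\bot=|B|$. If
this term is a value, it is negative, and then $|B|=\Inte{B}$.

\item $(\exists)$, $(\forall)$, $(\cong)$. For either polarity of $A$, the
definitions and Property~\ref{prop:basic} give
\[
 \Inte{A[T/x]}_\rho\subseteq\Inte{\exists x.A}_\rho,\qquad
 \textstyle\bigcap_v\Inte{A}_{\rho[x\leftarrow v]}=\Inte{\forall x.A}_\rho .
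\]
The inclusion passes to biorthogonals, which settles $(\exists)$. The equality
settles $(\forall)$, since $\sigma\Vdash_{\rho[x\leftarrow v]}\Gamma$ for every
$v$. In $(\cong)$, the two contexts admit the same substitutions.

\item $(W)$. Substituting for a variable that does not occur only adds weight,
so (ii) applies.\qed
\end{itemize}
\end{proof}

\section{A forcing decomposition}\label{sec:forcing}

From now on $\M=\N$ and $p_\beta=1$. We identify an integer $p$ with the
constructor $s^p0$, and define $+$ on the kind $\iota$ by recursion.

\subsection{Formula translation}

Since $A\parr B=(A^\bot\otimes B^\bot)^\bot$ and $\up A=(\dn A^\bot)^\bot$, each
formula of \MAL\ is generated in exactly one way by
\[
 P::=X\mid A\otimes B\mid\dn A,\qquad\qquad A,B::=P\mid P^\bot .
\]
The target of the translation is \HOMAL\ with two more positive formulas: a
predicate $\mathcal{C}[p]$ and a guard $\langle p=q\rangle P$, for $p,q:\iota$.
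The \emph{forcing orthogonal} of a predicate $Z:\iota\to o^\pm$ is
\[
 \overline{Z}=\lambda p.\forall q.\big(Z(q)\otimes\mathcal{C}[p+q]\big)^\bot .
\]
Each atom $X$ is given a variable $X^*:\iota\to o^+$, and
\begin{gather*}
 (A\otimes B)^*=\lambda p.\exists q.\exists r.\langle p=q+r\rangle
   \big(A^*(q)\otimes B^*(r)\big),\\
 (\dn A)^*=\lambda p.\dn A^*(p),\qquad\qquad(P^\bot)^*=\overline{P^*}.
\end{gather*}
Brunel defines $p\Vdash_f P$ as $\overline{\overline{P^*}}(p)$ and $p\Vdash_f N$
as $N^*(p)$. By the last clause, both definitions say that
\begin{equation}\label{eq:force}
 (p\Vdash_f A)\ =\ \overline{(A^\bot)^*}\,(p).
\end{equation}

\subsection{The countdown machine}

Assume that there is a positive constant $\bar n$ for each integer $n$. A
\emph{state} of the machine is a closed command $\com{t}{u}$ with a counter
$\bar n$. It is written $\com{t}{u}\{\bar n\}$, or $\com{t^\ominus}{(u,\bar n)}$
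when $t$ is viewed as facing the test $(u,\bar n)$. A $\mu$-step keeps the
counter and a $\beta$-step decrements it. A $\beta$-redex with counter $\bar 0$
is declared divergent. So the transitions are those of the weighted calculus:
\begin{equation}\label{eq:machine}
 c\{\bar m\}\to_\bullet c'\{\bar n\}\quad\Longleftrightarrow\quad
 (c,m)\leadsto(c',n).
\end{equation}

Let $\Bot^\bullet$ be any set of states closed under anti-reduction. Let
$\rho^\bullet$ send each $X^*$ to a function from $\N$ to sets of closed positive
values. These data interpret the translated formulas by sets
$\Inte{\cdot}^\bullet$ of closed terms, without weights:
\begin{itemize}
\item atoms are interpreted by $\rho^\bullet$, and $\otimes$, $\dn$, $\exists$ as
in Section~\ref{sec:real};
\item $\Inte{\mathcal{C}[p]}^\bullet=\setp{\bar n}{n\geq p}$;
\item $\Inte{\langle p=q\rangle P}^\bullet$ is $\Inte{P}^\bullet$ if $p$ and $q$
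denote the same integer, and is empty otherwise;
\item $t\in\Inte{N}^\bullet$, also written $t\Vdash^\bullet N$, if
$\com{t^\ominus}{w}\in\Bot^\bullet$ for all $w\in\Inte{N^\bot}^\bullet$.
\end{itemize}
The only negative formulas to be interpreted have the form $\overline{A^*}(p)$.
For these, $t$ ranges over the closed terms of polarity opposite to $A$. It
follows that $\Inte{A^*(p)}^\bullet$ always consists of values of the polarity of
$A$.

\subsection{The connection theorem}

\begin{defn}
The \emph{graph} of a predicate $Z$ is the set of weighted terms
\[
 G(Z)=\setp{(t,p)}{t\in\Inte{Z(p)}^\bullet}.
\]
We write $\Inte{\cdot}^\circ$, $|\cdot|^\circ$ and $\Vdash^\circ$ for the
interpretation of Section~\ref{sec:real} given by the pole
\[
 \Bot^\circ=\setp{(c,p)}{c\{\bar n\}\in\Bot^\bullet\text{ for all }n\geq p}
\]
and a valuation with $\rho^\circ(X)=G(X^*)$. The domain plays no part in the
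interpretation of \MAL\ formulas, and we take the largest one. Orthogonals below
are relative to $\Bot^\circ$.
\end{defn}

\begin{lem}\label{lem:key}
For every \MAL\ formula $A$, we have $G(\overline{A^*})=G(A^*)^\bot$.
\end{lem}
\begin{proof}
The negation of $\overline{A^*}(p)$ is
$\exists q.\,A^*(q)\otimes\mathcal{C}[p+q]$. Its interpretation is the set of
pairs $(u,\bar n)$ such that $(u,q)\in G(A^*)$ and $n\geq p+q$ for some $q$. So,
for $t$ of polarity opposite to $A$,
\begin{align*}
 (t,p)\in G(\overline{A^*})
 &\iff\forall(u,q)\in G(A^*),\ \forall n\geq p+q,\quad
      \com{t}{u}\{\bar n\}\in\Bot^\bullet\\
 &\iff\forall(u,q)\in G(A^*),\quad(\com{t}{u},p+q)\in\Bot^\circ .
\end{align*}
The last line says that $(t,p)\in G(A^*)^\bot$.\qed
\end{proof}

\begin{thm}[Connection theorem]\label{thm:connection}
For all $\Bot^\bullet$ and $\rho^\bullet$ as above, the following hold.
\begin{enumerate}
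\item For every \MAL\ formula $A$, we have $G(A^*)=\Inte{A}^\circ$. For every
closed term $t$ and every $p\in\N$,
\[
 t\Vdash^\bullet(p\Vdash_f A)\quad\Longleftrightarrow\quad(t,p)\Vdash^\circ A .
\]
\item The pole $\Bot^\circ$ is saturated, and the composite is a model of \MAL.
That is, let $\vdash t:A\mid\kappa_1:B_1,\dots,\kappa_n:B_n$ have a derivation of
weight $p$, where $A$ and the $B_i$ are \MAL\ formulas, and let
$V_i\in\Inte{(B_i^\bot)^*(q_i)}^\bullet$. Then
\[
 t[V_1/\kappa_1,\dots,V_n/\kappa_n]\ \Vdash^\bullet\ (p+q_1+\dots+q_n\Vdash_f A).
\]
\end{enumerate}
\end{thm}
\begin{proof}
1. We have
\[
\begin{array}{ll}
 G(X^*)=\rho^\circ(X), & G((A\otimes B)^*)=G(A^*)\otimes G(B^*),\\[3pt]
 G((\dn A)^*)=\dn G(A^*),\qquad & G((P^\bot)^*)=G(P^*)^\bot .
\end{array}
\]
The first three equations hold by definition, the guard $p=q+r$ expressing that
weights add in a pair. The fourth is Lemma~\ref{lem:key}. These are the equations
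that determine $\Inte{\cdot}^\circ$ on the grammar of \MAL, so
$G(A^*)=\Inte{A}^\circ$. Using the lemma again, and then \eqref{eq:dual},
\[
 G\big(\overline{(A^\bot)^*}\big)=\big(\Inte{A^\bot}^\circ\big)^\bot=|A|^\circ .
\]
By \eqref{eq:force}, this is the required equivalence.

2. Condition (ii) is built into $\Bot^\circ$. For (i), let
$(c,p+e)\leadsto(c',p)\in\Bot^\circ$ and $n\geq p+e$. Then
$c\{\bar n\}\to_\bullet c'\{\overline{n-e}\}\in\Bot^\bullet$, so
$c\{\bar n\}\in\Bot^\bullet$. The last assertion is Theorem~\ref{thm:adequacy}
for $\Bot^\circ$, rewritten by part 1.\qed
\end{proof}

\begin{rmk}
Conversely, every saturated pole $\Bot$ over $\N$ with $p_\beta=1$ arises in this
way. The set $\Bot^\bullet=\setp{c\{\bar n\}}{(c,n)\in\Bot}$ is closed under
anti-reduction by (i) and \eqref{eq:machine}, and $\Bot^\circ=\Bot$ by (ii).
\end{rmk}

\subsection{Forcing and reducibility candidates}

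Let $\maltese$ be a positive constant. The quantitative candidates model that is
decomposed in \cite{Brunel12} interprets each atom by $\{\maltese\}\times\N$ and
has the pole
\[
 \Bot_{Time}=\setp{(c,p)}{c\text{ normalizes with at most }p\text{ $\beta$-steps}}.
\]
Write $\Vdash_{Time}$ for its realizability relation.

\begin{thm}[Decomposition]
Let $\Bot^\bullet$ be the set of states from which the machine halts, and let
$\rho^\bullet(X^*)(p)=\{\maltese\}$. For every \MAL\ formula $A$,
\[
 (t,p)\Vdash_{Time}A\quad\Longleftrightarrow\quad t\Vdash^\bullet(p\Vdash_f A).
\]
\end{thm}
\begin{proof}
The machine is deterministic, so $\Bot^\bullet$ is closed under anti-reduction.
It halts from $c\{\bar n\}$ exactly when $(c,n)\in\Bot_{Time}$. Hence
$\Bot^\circ=\Bot_{Time}$. Also $\rho^\circ(X)=\{\maltese\}\times\N$, and
Theorem~\ref{thm:connection} applies.\qed
\end{proof}

\subsection{Remarks}\label{sub:remarks}

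We now compare our definitions with the letter of \cite{Brunel12}. The proofs
above do not depend on this subsection.

\subtitle{Weakening}Brunel's monoids carry a norm and a compatible preorder, and
his saturated poles are upward closed. This gives (ii) as soon as $0\leq q$ for
all $q$, which his treatment of $(W)$ uses tacitly. Some such hypothesis is
necessary. Order $\N$ by equality, and let $(c,p)\in\Bot$ when $c$ normalizes
with exactly $p$ $\beta$-steps. This pole is saturated in his sense, but
weakening fails as soon as the discarded value has positive weight.

\subtitle{Forward closure}His saturated poles are also closed under forward
$\mu$-steps, which adequacy does not need. For $\Bot^\circ$ this closure can
fail: take for $\Bot^\bullet$ the states that reduce in zero or more steps to
$\com{\mu\alpha.\com{k_+}{\alpha}}{k_-}$, with any counter.

If $\Bot^\bullet$ is closed under forward $\mu$-steps, then so is $\Bot^\circ$.
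In that case an argument of \cite{Brunel12} extends part 2 of
Theorem~\ref{thm:connection} to all values with
$V_i\Vdash^\bullet(q_i\Vdash_f B_i^\bot)$. Suppose that
$\bc[\bV/x]\in\Bot^\circ$ for all $\bV\in\Inte{P}$. Then
$\mu x.\bc\in\Inte{P}^\bot$ by \eqref{eq:R}, and a forward step gives
$\bc[\bV/x]\in\Bot^\circ$ for all values $\bV\in|P|$. Apply this, one positive
variable at a time, to $\com{\bt}{\bu}$ with $\bu\in\Inte{A^\bot}$.

\subtitle{Values}For a value, Brunel asks only that $\bt[\sigma]$ lie in the
upward closure of $\Inte{A}$. Our conclusion about derivable judgments is
therefore stronger than his. Rule by rule, the proof of
Theorem~\ref{thm:adequacy} also works for his notion, since upward closure is
compatible with $\otimes$, $\dn$ and inclusion, and stays inside $|A|$. The one
exception is $(\forall)$ on positive formulas, where his notion is not
preserved.

For a counterexample, take $\M=\{0,2,4,5,6,\dots\}\subseteq\N$ with the usual
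order, $p_\beta=0$, and the largest domain. Let $k,k'$ be negative constants. Put
$(c,p)$ in the pole when $c$ normalizes to
\begin{itemize}
\item $\com{k}{\{V\}}$ or $\com{k'}{\{V\}}$, and $p\geq2$; or
\item $\com{k}{(V,W)}$; or
\item $\com{k'}{(V,W)}$, and $p\geq5$.
\end{itemize}
Let $E=\exists X.X$, $N_1=(\dn E)^\bot$ and $N_2=(E\otimes E)^\bot$. Define $A$
by recursion, with $A(0)\cong N_1\otimes N_1$ and $A(s\,x)\cong N_2\otimes N_2$.
The pair $(k,k')$ has weights $4,6,7,\dots$ in $\Inte{A(0)}$, and weights
$5,6,7,\dots$ in the other instances. So $\vdash(k,k'):A(x)$ is adequate at
weight $5$ in the weaker sense, while $\vdash(k,k'):\forall x.A(x)$ is not.

\subtitle{Readings}Where the definitions and the proofs of \cite{Brunel12}
disagree, we have followed the proofs. Thus $\mathcal{C}$ is negated in the
forcing orthogonal, a false guard is empty, and $\Vdash^\circ$ refers to $|A|$.
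Theorem~\ref{thm:connection} covers $\Inte{A}$ as well. The recursor
$rec_\tau^\bot$ has the dual kind, as negation requires.

The orthogonal at kind $o^-$ is defined there by $X^\bot\mapsto X$. This
presupposes that a negative truth value remembers $X$, and our
$\Val{o^-}=\D$ makes that explicit. Finally, the polarity convention for
realizers of $\overline{A^*}(p)$ matters only when there are no tests. Without
it, a positive term would realize $p\Vdash_f X^\bot$ for empty $X^*$, and the
equivalence would fail.

\section{Conclusion}

The countdown machine runs the weighted calculus, and the graph of a forcing
orthogonal is a quantitative orthogonal. The first fact shows that a pole of the
machine induces a saturated quantitative pole, and the second identifies the two
interpretations. Adequacy for such poles follows from the ordinary laws of
substitution and reduction, once they are stated for weighted terms. We have not
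treated the extension to Soft Affine Logic in \cite{Brunel12}, on which the
connection theorem does not depend.

\end{document}
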